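\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
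\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Markov subalgebras of quantum random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapon and Defosseux showed that the quantum random walk on the enveloping algebra of $\mathfrak{sl}_d$ stays Markovian on the invariants of any group of matrices. We solve the converse problem: we determine all the $^*$-subalgebras which are stable under the transition operator. Up to a shift, each of them is obtained from a reductive Lie subalgebra by applying the Harish-Chandra isomorphism to some simple factors and taking the invariants of a compact group. Some of them are not invariant subalgebras in the usual sense. The result covers the centred walk attached to any faithful representation of any compact Lie algebra. We deduce the list of the classical Markov chains contained in these walks, the smallest Markovian extension of a family of minors, and the Markov functions of Hermitian Brownian motion which have a quantum counterpart.
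\end{abstract}

\maketitle

\section{Introduction}

Let $x,y,z$ be the Pauli matrices, and let $X_n,Y_n,Z_n$ be the sums of $n$ independent copies of them, for the normalized trace. A polynomial in $(X_n,Y_n,Z_n)$ is an element $u$ of the enveloping algebra $\cU(\mathfrak{sl}_2)$ read at time $n$. Its conditional expectation one step earlier is another polynomial $Pu$. A unital $^*$-subalgebra which is stable under $P$ thus defines a quantum Markov chain, and we call it a Markov algebra. Three of them are familiar from the work of Biane \cite{B91,B06}:
\[
\C[z],\qquad \C[x^2+y^2+z^2],\qquad \C[z,\,x^2+y^2+z^2].
\]
They give the simple random walk, the discrete Bessel process of dimension three, and a coupling of the two. It turns out that the complete list is short. Up to a rotation it consists of $\C$, $\C[z]$, $\C[(z-a)^2]$ with $a\in\R$, and the algebras of invariants of the closed subgroups of $\operatorname{SO}(3)$.

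For $\fg=\mathfrak{sl}_d$, Biane \cite{B91} studied the restrictions of the walk to a Cartan subalgebra and to the centre. Chapon and Defosseux \cite{CD} proved that $\cU(\fg)^K$ is stable under $P$ for every group of matrices $K$. They deduced that the Casimir elements of two consecutive minors form a Markov chain, and they showed by a computation that those of three minors do not. This matches the theorems of Adler, Nordenstam and van Moerbeke \cite{ANvM} for Hermitian Brownian motion. Kuan \cite{Kuan} later related such walks to a model of surface growth. These works leave open whether anything other than symmetry can produce the Markov property.

For Brownian motion, something else can. The algebras of polynomials on a Euclidean space which contain the squared norm and are stable under the Laplacian are the Laplacian algebras of Mendes and Radeschi \cite{MR1,MR2}. Those of maximal transcendence degree come from finite groups \cite{MR2}, but many others come from no group \cite{Rad}, and they have not been classified.

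We show that the quantum problem has a complete answer, with no hypothesis on the subalgebra. By theorem \ref{main}, the Markov algebras in $\cU(\mathfrak{sl}_d)$ are, up to a shift, exactly the algebras
\begin{equation}\label{form}
\gamma^{-1}\big(\cU(\fh_1\oplus\ft_2)^K\big)\subset \cU(\fh_1)\otimes\cZ(\fh_2).
\end{equation}
Here $\fh_1\oplus\fh_2$ is a self-adjoint Lie subalgebra, $\fh_2$ is semisimple with Cartan subalgebra $\ft_2$, and $\gamma$ is the Harish-Chandra isomorphism on the centre $\cZ(\fh_2)$ of $\cU(\fh_2)$. The group $K$ is compact and has the Weyl group of $\fh_2$ as a normal subgroup. It need not act on $\fh_2$: it may for instance exchange the Cartan subalgebras of $\mathfrak{so}_{2n+1}$ and $\mathfrak{sp}_{2n}$. The walk attached to a faithful traceless unitary representation of a compact Lie algebra is a restriction of the walk on $\mathfrak{sl}_d$, so the theorem applies to all these walks. With a theorem of Knop \cite{Knop}, it shows that all the classical chains they contain are built from the two chains of Biane, the chain of two consecutive minors, and its orthogonal version.

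One may also read the theorem as a characterization of rings of invariants in enveloping algebras by a single operator. For tensor algebras such a characterization, by stability under contractions, is due to Schrijver \cite{Sch}. We borrow from \cite{MR1,MR2} the use of commutators with the squared norm, and a density argument. The main step recovers the group $K$ from the root subsystems of rank two, in the spirit of Thorbergsson's theorem on isoparametric submanifolds \cite{Th}. It uses the first two quantum corrections to the product of symbols. Throughout, the state is the trace and the Markov property means stability under $P$, as in \cite{CD}. Other states are not treated.

Section \ref{sec:env} collects formulas for the Duflo map, and section \ref{sec:markov} constructs the algebras (\ref{form}). In section \ref{sec:symbols} we attach a Lie algebra to a Markov algebra and show that the latter is determined by its symbols, up to a shift. The symmetries are constructed in section \ref{sec:flag}, and the classification is proved in section \ref{sec:class}. The last section returns to minors and Hermitian Brownian motion.

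\section{Enveloping algebra and Duflo map}\label{sec:env}

Let $d\ge2$, $\fg=\mathfrak{sl}_d(\C)$, $\tr=\frac1d\Tr$ and $\la x,y\ra=\tr(xy)$. A Lie subalgebra $\fh\subset\fg$ is \emph{self-adjoint} if it is stable under $x\mapsto x^*$. It is then reductive, and its Hermitian elements form a Euclidean space $\fh_\R$. The involution extends to the enveloping algebra $\cU(\fh)$. We write $\cZ(\fh)$ for the centre of $\cU(\fh)$, and $\cU_n(\fh)$ for the elements of degree at most $n$. The algebra of symbols $\gr\cU(\fh)=\cS(\fh)$ is identified with the complex polynomial functions on $\fh_\R$, an element $x\in\fh$ being the function $\xi\mapsto\la x,\xi\ra$.

Let $H$ be the compact connected adjoint group, acting on $\fh_\R$. Invariant functions are those fixed by $H$. Let $L$ be the Laplacian of $\fh_\R$. For an orthonormal basis $(x_i)$ we put
\[
q=\sum x_i^2\in\cS(\fh),\qquad C=\sum x_i^2\in\cU(\fh),\qquad \Omega=\sum(\ad x_i)^2 .
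\]
The operator $\Omega$ is diagonalizable on $\cS(\fh)$, and its kernel consists of the invariants.

We use $e^x$ and $\exp x$ as generating series in $\cS(\fh)$ and $\cU(\fh)$ respectively. A formal power series $\psi$ on $\fh_\R$ defines an operator $\psi(\partial)$ on $\cS(\fh)$ by $\psi(\partial)e^x=\psi(x)e^x$. The Duflo map $\cD=\cD_\fh\colon\cS(\fh)\to\cU(\fh)$ is defined by
\[
\cD(e^x)=J(x)\exp x,\qquad J(x)={\det}^{1/2}\Big(\frac{\sinh(\ad x/2)}{\ad x/2}\Big).
\]
It is a linear bijection which preserves symbols, commutes with automorphisms of $\fh$, and turns complex conjugation into the involution. Let $f\star f'=\cD^{-1}(\cD f\,\cD f')$. If $z$ is the Campbell--Hausdorff series of $x$ and $y$, then
\begin{equation}\label{star}
e^x\star e^y=J(x)J(y)J(z)^{-1}e^z .
\end{equation}
Thus $f\star f'=\sum_{n\ge 0}b_n(f,f')$, where $b_n$ is a bidifferential operator which lowers the total degree by $n$.

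We need two classical results. Let $\res$ be the restriction to a self-adjoint Cartan subalgebra, and $\delta$ the product of the positive roots. By Duflo's theorem \cite{Duflo}, the Harish-Chandra isomorphism $\gamma$ sends $\cD f$ to $\res f$ when $f$ is invariant. In particular $q\star q=q^2$. By Harish-Chandra's formula \cite{HC},
\begin{equation}\label{radial}
\res\big(\psi(\partial)f\big)=\delta^{-1}(\res\psi)(\partial)(\delta\res f)
\end{equation}
when $\psi$ and $f$ are invariant. Finally, we put
\[
\Theta(x)=\Big(\frac{\ad x/2}{\sinh(\ad x/2)}\Big)^2=\sum_{k\ge0}\frac{(1-2k)B_{2k}}{(2k)!}(\ad x)^{2k}=1-\frac1{12}(\ad x)^2+\cdots,
\]
where the $B_{2k}$ are the Bernoulli numbers. None of these coefficients is zero.

\begin{lem}\label{duflo}
Let $a\in\fh$ and $f,f'\in\cS(\fh)$, and let $\psi,\psi'$ be formal series.
\begin{enumerate}
\item The component of degree $0$ of the operator $q\star$ is $\frac1{12}\Omega$, and $q\star a=qa+\frac1{12}\Omega a$.
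\item $[[q\star,\psi(\partial)],\psi'(\partial)]=2\la\Theta\nabla\psi,\nabla\psi'\ra(\partial)$.
\item If $\psi$ is invariant, then $[q\star,\psi(\partial)]=[q,\psi(\partial)]$ and $[a\star,\psi(\partial)]=[a,\psi(\partial)]$.
\item At a point $\xi$ one has $2b_1(f,f')=\la[\xi,\nabla f],\nabla f'\ra$ and
\[
4b_2(f,f^2)-8f\,b_2(f,f)=\Hess f\big([\nabla f,\xi],[\nabla f,\xi]\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Pair $\cS(\fh)$ with formal series by $(f,\psi)\mapsto f(\partial)\psi(0)$. Then $\psi(\partial)$ is the transpose of multiplication by $\psi$, and multiplication by $f$ is the transpose of $f(\partial)$. View $\cU(\fh)$ as the distributions supported at the identity of a group with Lie algebra $\fh$. Then $\cD$ is the transpose of $v\mapsto J\cdot(v\circ\exp)$, and multiplication by $C$ is the transpose of the Laplace--Beltrami operator. In exponential coordinates the inverse metric is $\Theta$ and the volume density is $J^2$. Conjugation by $J$ therefore turns this operator into
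\[
\dv(\Theta\nabla)-J^{-1}\dv(\Theta\nabla J).
\]
An invariant series $\psi$ satisfies $[x,\nabla\psi(x)]=0$, hence $\Theta\nabla\psi=\nabla\psi$. So the last term is $LJ/J$, which is constant by (\ref{radial}) and Weyl's denominator formula. Since $\cD q-C$ is constant, $q\star$ is the transpose of $\dv(\Theta\nabla)$ up to an additive constant. This constant is zero because $q\star1=q$.

Point (2) and the first half of (3) follow. So does (1), as $\dv((\ad x)^2\nabla)=-\Omega$. In exponential coordinates, a left or right invariant vector field equal to $a$ at the identity differs from $a$ by a field tangent to the adjoint orbits. It thus acts on invariant series as $\partial_a$, which completes (3).

By (\ref{star}), the symbol of $b_1$ is $\frac12\la\xi,[x,y]\ra$. That of $b_2$ is
\[
\tfrac18\la\xi,[x,y]\ra^2+\tfrac1{12}\la\xi,[x,[x,y]]+[y,[y,x]]\ra
\]
plus a bilinear form in $(x,y)$. In $b_2(f,f^2)-2fb_2(f,f)$ the terms which are linear in $y$ cancel. The terms which are quadratic in $y$ are doubled and evaluated at $y=\nabla f$. As $[\nabla f,[\nabla f,\nabla f]]=0$, we get (4).
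\end{proof}

\section{Markov algebras}\label{sec:markov}

Let $\rho$ be the standard representation of $\fg$, and $\Delta$ the coproduct of $\cU(\fg)$. The quantum random walk is the sequence of morphisms $j_n=\rho^{\otimes n}$ from $\cU(\fg)$ to $\operatorname{M}_d(\C)^{\otimes n}$, with the product of the normalized traces. The conditional expectation of $j_{n+1}(u)$ on the first $n$ factors is $j_n(Pu)$, where
\[
P=\big(\id\otimes(\tr\circ\rho)\big)\circ\Delta .
\]
This is the walk of \cite{CD}, where the identity matrix is adjoined and sent to the unit.

\begin{defi}
A Markov algebra is a unital $^*$-subalgebra $\cA$ of $\cU(\fg)$ such that $P\cA\subset\cA$.
\end{defi}

Let $\fh$ be a self-adjoint Lie subalgebra, and put $p_n(x)=\tr(x^n)$. We have $P\exp x=\varphi(x)\exp x$, so that
\begin{equation}\label{Pphi}
P\circ\cD=\cD\circ\varphi(\partial),\qquad\text{where}\quad \varphi=\sum_{n\ge0}\frac{p_n}{n!}=1+\frac q2+\cdots .
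\end{equation}
In particular $\cU(\fh)$ is a Markov algebra. If $a\in\fh_\R$ is central in $\fh$, the map $x\mapsto x+\la a,x\ra$ extends to a $^*$-automorphism $\tau_a$ of $\cU(\fh)$, which we call a \emph{shift}. It commutes with $P$, and $\tau_a\cD f=\cD(f(\cdot+a))$.

Suppose that $\fh=\fh_1\oplus\fh_2$ is a sum of two self-adjoint ideals, with $\fh_2$ semisimple. Either of them may be zero. Let $\ft_2$ be a self-adjoint Cartan subalgebra of $\fh_2$, with Weyl group $W_2$, and let $\fl=\fh_1\oplus\ft_2$. The group $W_2$ acts on $\fl$, trivially on $\fh_1$. The isomorphisms of Chevalley and Harish-Chandra for $\fh_2$ give isomorphisms
\[
\res\colon\cS(\fh)^{\fh_2}\to\cS(\fl)^{W_2},\qquad \gamma\colon\cU(\fh_1)\otimes\cZ(\fh_2)\to\cU(\fl)^{W_2},
\]
with $\gamma\circ\cD_\fh=\cD_\fl\circ\res$. Formula (\ref{radial}) holds for $\fh_2$-invariant $\psi$ and $f$, if $\delta$ now denotes the product of the positive roots of $\fh_2$.

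\begin{defi}
The triple $(\fh_1,\fh_2,K)$ is admissible if $K$ is a closed subgroup of $\operatorname{U}(d)$ which normalizes $\fl$, and whose image in $\operatorname{Aut}(\fl)$ contains $W_2$ as a normal subgroup. We then put
\[
\cA(\fh_1,\fh_2,K)=\gamma^{-1}\big(\cU(\fl)^K\big).
\]
\end{defi}

\begin{prop}\label{examples}
For an admissible triple, $\cA(\fh_1,\fh_2,K)$ and its images under the shifts of $\cU(\fh)$ are Markov algebras.
\end{prop}

\begin{proof}
The algebra equals $\cD(\res^{-1}\cS(\fl)^K)$, so it is stable under the involution. By (\ref{Pphi}) and (\ref{radial}), $P$ corresponds to the operator $f\mapsto\delta^{-1}\varphi(\partial)(\delta f)$ on $\cS(\fl)^{W_2}$. The group $K$ preserves $\varphi$. It permutes the reflecting hyperplanes of $W_2$, so it preserves $\delta$ up to a scalar. Hence it commutes with this operator.
\end{proof}

For $\fh_2=0$ we get $\cU(\fh)^K$, which is the construction of \cite{CD}. The other triples do give new algebras.

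\begin{rem}\label{exotic}
Let $\fh_1=0$, and let $\fh_2=\mathfrak{so}_{2n+1}\oplus\mathfrak{sp}_{2n}$ act on $\C^{2n+1}\oplus\C^{2n}$. We can take for $\ft_2$ the diagonal matrices with entries $(u,0,-u,v,-v)$, where $u,v\in\C^n$. Let $K$ be the group of permutation matrices generated by $W_2$ and by the exchange of $u$ and $v$. Then $\cA(0,\fh_2,K)$ contains the sum of the quadratic Casimir elements of the two factors, but neither of the two terms. It is not a shift of any $\cU(\fh')^{K'}$ with $K'\subset\operatorname{U}(d)$ normalizing $\fh'$. Indeed, the quadratic symbols would force $\fh'=\fh_2$. The two factors are not conjugate, so $K'$ would fix both Casimir elements. The first example occurs for $d=5$.
\end{rem}

\section{Symbols of a Markov algebra}\label{sec:symbols}

We fix a Markov algebra $\cA\neq\C$, and we let $\cB=\gr\cA\subset\cS(\fg)$. This is an algebra spanned by real homogeneous polynomials. By (\ref{Pphi}), $P-1$ lowers degrees by two and acts on symbols as $L/2$. So $L\cB\subset\cB$. Let $V$ be the orthogonal complement in $\fg_\R$ of $\{v:\partial_v\cB=0\}$, and let $x_1,\dots,x_r$ be an orthonormal basis of $V$. The elements of $\cB$ are polynomials in the $x_i$. We write $C=\sum_{i\le r}x_i^2\in\cU(\fg)$.

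\begin{lem}\label{quadratic}
There is $a\in V$ such that $c=C-2a$ belongs to $\cA$.
\end{lem}

\begin{proof}
Let $\Lambda_j(f,f')=\sum\partial_{i_1}\cdots\partial_{i_j}f\;\partial_{i_1}\cdots\partial_{i_j}f'$. We have
\[
2\Lambda_{j+1}(f,f')=L\Lambda_j(f,f')-\Lambda_j(Lf,f')-\Lambda_j(f,Lf'),
\]
so all the $\Lambda_j$ preserve $\cB$. If $f\in\cB$ is real and homogeneous of degree $k\geq1$, then $\Lambda_{k-1}(f,f)$ is a nonnegative quadratic form with kernel $\{v:\partial_vf=0\}$. A finite sum of such forms gives an element $\la M\xi,\xi\ra$ of $\cB$, where $M$ is symmetric with range $V$. Using $\Lambda_1$, we see that $\la M^n\xi,\xi\ra\in\cB$ for all $n\ge1$. Hence $\sum_{i\le r}x_i^2\in\cB$.

So $\cA$ contains $c_0=C+y$ for some $y\in\fg_\R$. Since $\Delta c_0=c_0\otimes1+2\sum x_i\otimes x_i+1\otimes c_0$, we get
\[
P(c_0^2)-(Pc_0)^2=4C+4\sum_i\tr\big(x_i\rho(c_0)\big)x_i+\text{constant},
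\]
and the coefficients of the $x_i$ are real.
\end{proof}

We may subtract from $a$ any element of $\cA\cap V$. So we assume that $a$ is orthogonal to $\cA\cap V$.

\begin{lem}\label{support}
The space $\fh=V\oplus iV$ is a Lie algebra, and $\cA\subset\cU(\fh)$.
\end{lem}

\begin{proof}
Write $\hat u=(\id\otimes\rho)\Delta u\in\cU(\fg)\otimes\operatorname{M}_d(\C)$, and let $\tr$ act on the second factor, so that $Pu=\tr\hat u$. Put
\[
E=\hat c-c\otimes1=2\sum x_i\otimes x_i+1\otimes\rho(c).
\]
Let $\cV_k$ be the span of the words of length at most $k$ in $x_1,\dots,x_r$. The operator
\[
Nu=\tr\big(E(\hat u-u\otimes1)\big)=P(cu)-cPu-\tr(\rho(c))\,u
\]
preserves $\cA$, $\cU_k(\fg)$ and $\cV_k$. It acts on symbols as $2\sum_{i\le r}x_i\partial_i$.

We show by induction that $\cA\cap\cU_k(\fg)\subset\cV_k$. Let $u\in\cA\cap\cU_k(\fg)$. Then $(N-2k)u$ lies in $\cA\cap\cU_{k-1}(\fg)$, hence in $\cV_k$. Choose $v\in\cV_k$ with $u-v\in\cU_{k-1}(\fg)$. Then $(N-2k)(u-v)\in\cV_k\cap\cU_{k-1}(\fg)$. The operator $N-2k$ preserves this space and is invertible on the finite-dimensional space $\cU_{k-1}(\fg)$. So $u-v\in\cV_k$, as required.

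Next, $\cA$ contains
\[
w=P(c^3)-cP(c^2)-P(c^2)c+c(Pc)c=\tr\big(E(c\otimes1)E\big)+\tr(E^3).
\]
Modulo $\cV_3$ we have
\[
w-4c^2\equiv4\sum x_iCx_i-4C^2=-2\sum[x_i,[x_i,C]].
\]
So $w-4c^2$ has degree at most three, and therefore lies in $\cV_3$. It follows that $\sum[x_i,[x_i,C]]\in\cV_3\cap\cU_2(\fg)$.

The words of length three can be put in increasing order at the cost of terms $x_i[x_j,x_k]$ and $[x_j,x_k]x_i$. By the Poincar\'e--Birkhoff--Witt theorem, the symbol of degree two of an element of $\cV_3\cap\cU_2(\fg)$ thus lies in the ideal generated by the $x_i$. It vanishes at every $\xi\in V^\perp$. In our case this reads $\sum_{i,j}\la[x_i,x_j],\xi\ra^2=0$. The numbers $\la[x_i,x_j],\xi\ra$ are purely imaginary, so they are all zero. Thus $\fh$ is a Lie algebra, and $\cA\subset\bigcup_k\cV_k=\cU(\fh)$.
\end{proof}

From now on, the notation of section \ref{sec:env} refers to this Lie algebra $\fh$, and $\fh_\R=V$.

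\begin{lem}\label{graded}
The element $a$ is central in $\fh$, and $\cA=\tau_{-a}\cD(\cB)$. Moreover the operators $p_n(\partial)$ preserve $\cB$.
\end{lem}

\begin{proof}
Let $\cA'=\cD^{-1}\cA$. It contains $q_a(\xi)=|\xi-a|^2$, since $\cD q_a-c$ is constant. Let $\mathcal M$ be the set of invariant formal series $\psi$ such that $\psi(\partial)\cA'\subset\cA'$. It is an algebra, it is closed in the formal topology, and it contains $\varphi$. By lemma \ref{duflo}(3), the operator $[q_a,\psi(\partial)]$ preserves $\cA'$ for $\psi\in\mathcal M$. A second commutator shows that $\la\nabla\psi,\nabla\psi'\ra\in\mathcal M$ for $\psi,\psi'\in\mathcal M$.

Suppose that $\psi=q+\psi_k+\cdots$ lies in $\mathcal M$, with $\psi_k$ homogeneous of degree $k\ge3$. Then
\[
\frac1{k-1}\Big(k\psi-\frac14\la\nabla\psi,\nabla\psi\ra\Big)
\]
lies in $\mathcal M$, and equals $q$ up to terms of degree at least $k+1$. Starting from $2(\varphi-1)$ and passing to the limit, we get $q\in\mathcal M$. So $\mathcal M$ is stable under the Euler operator, and it contains the homogeneous components $p_n/n!$ of $\varphi$.

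Since $q\in\mathcal M$, the operator $[L,q_a]=4\la\xi-a,\nabla\ra+2r$ preserves $\cA'$. Hence $\cA'$ is spanned by polynomials which are homogeneous in $\xi-a$. Its leading terms span $\cB$, so
\[
\cA'=\{f(\cdot-a):f\in\cB\}.
\]
In particular the $p_n(\partial)$ preserve $\cB$, and $\cA'$ is stable under the ordinary product.

We have $q\star q=q^2$, and $a\star a-a^2$ is constant. By lemma \ref{duflo}(1), the element $q_a\star q_a-q_a^2$ of $\cA'$ is $-\frac13\Omega a$ plus a constant. So $\Omega a\in\cA\cap V$, and
\[
0=\la\Omega a,a\ra=\sum_i\tr\big([x_i,a]^*[x_i,a]\big).
\]
Thus $a$ is central, and $\cA=\cD\cA'=\tau_{-a}\cD(\cB)$.
\end{proof}

\begin{prop}\label{operations}
The algebra $\cB$ contains the restrictions of the $p_n$ to $V$. If $f,f'\in\cB$, then $\cB$ contains the average of $f$ over $H$, and the polynomials
\[
Lf,\qquad \la(\ad\xi)^n\nabla f,\nabla f'\ra,\qquad Q(f)=\Hess f\big([\nabla f,\xi],[\nabla f,\xi]\big),
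\]
where $n=1$ or $n\geq0$ is even.
\end{prop}

\begin{proof}
By lemma \ref{graded}, $\cB$ is stable under $\star$. As it is graded, it is stable under each $b_n$ and under each homogeneous component of $q\star$. Lemma \ref{duflo}(4) gives the case $n=1$ and the polynomial $Q(f)$. Lemma \ref{duflo}(1) shows that $\Omega$ preserves $\cB$, and so does the projection on its kernel.

Let $\psi$ be a homogeneous polynomial of degree $k$. The $k$-fold commutator of $q$ with $\psi(\partial)$ is a nonzero multiple of multiplication by $\psi$. The $k$-fold commutator of $L$ with multiplication by $\psi$ is a nonzero multiple of $\psi(\partial)$. So $\psi\in\cB$ if and only if $\psi(\partial)$ preserves $\cB$. This gives $p_n\in\cB$. With lemma \ref{duflo}(2), it also shows that the homogeneous components of $\la\Theta\nabla f,\nabla f'\ra$ lie in $\cB$. Taking $f$ and $f'$ homogeneous, we get the case of even $n$.
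\end{proof}

\section{Functions on the flag manifold}\label{sec:flag}

Let $\ft$ be a maximal abelian subspace of $V$. After a unitary change of basis it consists of real diagonal matrices. Let $T\subset H$ be the corresponding torus, $\Phi$ the root system, with a choice of positive roots, and $W$ the Weyl group. Choose root vectors with $e_\alpha^*=-e_{-\alpha}$ and $\la e_\alpha,e_{-\alpha}\ra=-1$. They act on functions on $H$ as left invariant complex vector fields, and $\overline{e_\alpha F}=e_{-\alpha}\overline F$.

Let $\Sigma$ be the group of those linear maps of $\ft$ which are induced by a permutation of the diagonal entries and preserve every invariant element of $\cB$. It is a finite group of isometries. There is a nonempty $\Sigma$-stable Zariski open set $\ft^\circ\subset\ft$ of regular elements $\lambda$ with the following two properties.
\begin{itemize}
\item[(a)] The gradients $\nabla p_n(\lambda)$ span $\ft$.
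\item[(b)] If all the invariant elements of $\cB$ agree at $\lambda$ and at $\lambda'\in\ft$, then $\lambda'\in\Sigma\lambda$.
\end{itemize}
Indeed, by Vandermonde's determinant, (a) holds as soon as $\lambda$ separates the diagonal entries which are distinct as linear forms on $\ft$. In (b), the equalities $p_n(\lambda')=p_n(\lambda)$ show that $\lambda'=\pi\lambda$ for some permutation $\pi$. For each $\pi$, consider the $\lambda\in\ft$ such that $\pi\lambda\in\ft$ and the invariants in $\cB$ agree at $\lambda$ and $\pi\lambda$. They form an algebraic set. If this set is $\ft$, then $\pi$ induces an element of $\Sigma$, and otherwise we remove it.

For $f\in\cB$ and $\mu\in\ft$, we put $f_\mu(g)=f(g\mu)$, $g\in H$. This is a matrix coefficient of $H$ which is right invariant under $T$. It depends polynomially on $\mu$.

\begin{lem}\label{flag}
The algebra $\cF=\{f_\lambda:f\in\cB\}$ does not depend on $\lambda\in\ft^\circ$. It contains $f_\mu$ for all $\mu\in\ft$, and it is stable under the right action of $W$. Moreover:
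\begin{enumerate}
\item for $s\in\Sigma$ there is an automorphism $\iota_s$ of $\cF$, commuting with complex conjugation, such that $\iota_sf_\mu=f_{s\mu}$ for all $f\in\cB$ and $\mu\in\ft$;
\item for $F\in\cF$, $\lambda\in\ft^\circ$ and $k\ge1$, there is $f\in\cB$ such that $f_\mu=F+O(|\mu-\lambda|^k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\cF$ with a fixed $\lambda\in\ft^\circ$. The vector field $\nabla p_n$ on $\ft$ sends the map $\mu\mapsto f_\mu$ to the map $\mu\mapsto\la\nabla p_n,\nabla f\ra_\mu$, and $\la\nabla p_n,\nabla f\ra\in\cB$. By (a), a derivative of any order at $\lambda$ is a linear combination of products of these fields evaluated at $\lambda$. So the Taylor coefficients of $\mu\mapsto f_\mu$ lie in $\cF$, and so does every $f_\mu$. This also gives the independence of $\lambda$. The stability under $W$ follows from $f_\mu(gw)=f_{w\mu}(g)$.

The average of $|f|^2$ over $H$ is an invariant element of $\cB$. Hence $f_\lambda$ and $f_{s\lambda}$ have the same norm in $L^2(H)$, and $\iota_sf_\lambda=f_{s\lambda}$ defines an automorphism of $\cF$. The fields $\nabla p_n$ are invariant under $s$. So $\iota_s$ sends the Taylor coefficients at $\lambda$ of $\mu\mapsto f_\mu$ to those of $\mu\mapsto f_{s\mu}$. This proves (1).

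For (2), choose among the $p_n-p_n(\lambda)\in\cB$ a system $y$ of local coordinates on $\ft$ at $\lambda$. We argue by induction on $k$. If $f_\mu=F+\sum_{|m|=k}y(\mu)^mF_m+O(|\mu-\lambda|^{k+1})$, then $F_m=f^{(m)}_\lambda$ for some $f^{(m)}\in\cB$. We replace $f$ by $f-\sum y^mf^{(m)}$.
\end{proof}

For roots $\alpha,\beta$ and functions $F,G$ on $H/T$, we put
\begin{gather*}
L_\alpha F=e_\alpha e_{-\alpha}F,\qquad \Gamma_\alpha(F,G)=(e_\alpha F)(e_{-\alpha}G),\\
Q_{\alpha\beta}(F)=\sum_{\varepsilon,\eta=\pm1}\varepsilon\eta\,(e_{\varepsilon\alpha}e_{\eta\beta}F)(e_{-\varepsilon\alpha}F)(e_{-\eta\beta}F).
\end{gather*}
Note that $L_\alpha=L_{-\alpha}$. A root $\alpha$ is called \emph{active} if $e_\alpha\cF\ne0$. In this case $-\alpha$ is active too. We write $\Pi$ for the set of active simple roots, and $s\alpha=\alpha\circ s^{-1}$ for $s\in\Sigma$.

\begin{lem}\label{roots}
The algebra $\cF$ is stable under all the $L_\alpha$ and $\Gamma_\alpha$, and under $Q_{\alpha\beta}$ for orthogonal $\alpha,\beta\in\Pi$. Every $s\in\Sigma$ permutes the active roots. If $s\Pi=\Pi$, then for $\alpha,\beta\in\Pi$ the automorphism $\iota_s$ carries these operations to $L_{s\alpha}$, $\Gamma_{s\alpha}$ and $Q_{s\alpha,s\beta}$.
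\end{lem}

\begin{proof}
Let $\lambda\in\ft^\circ$. Extend $F,G\in\cF$ to a neighbourhood of the orbit $H\lambda$ by $F(g\mu)=F(g)$ for $\mu$ near $\lambda$. From $e_\alpha F(g)=\la g^{-1}\nabla F,[e_\alpha,\lambda]\ra$ we get
\[
g^{-1}\nabla F(g\lambda)=\sum_{\alpha\in\Phi}\alpha(\lambda)^{-1}(e_\alpha F)\,e_{-\alpha}.
\]
In the same way $e_\alpha e_\beta F=\Hess F(g[e_\alpha,\lambda],g[e_\beta,\lambda])+\la g^{-1}\nabla F,[e_\alpha,[e_\beta,\lambda]]\ra$. Therefore, at the point $g\lambda$,
\begin{align}
LF&=\sum_{\alpha\in\Phi}\alpha(\lambda)^{-2}L_\alpha F,\label{f1}\\
\la(\ad\xi)^n\nabla F,\nabla G\ra&=(-1)^n\sum_{\alpha\in\Phi}\alpha(\lambda)^{n-2}\,\Gamma_\alpha(F,G),\label{f2}\\
Q(F)&=\sum_{\alpha,\beta\in\Phi}\frac{(e_\alpha e_\beta F)(e_{-\alpha}F)(e_{-\beta}F)}{\alpha(\lambda)\beta(\lambda)}.\label{f3}
\end{align}
In (\ref{f3}) we have used $\la\nabla F,[\nabla F,\cdot\,]\ra=0$.

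Let $R_\lambda(F,G)$ be one of the right-hand sides, with $n=1$ or $n$ even. By lemma \ref{flag}(2), there is an element of $\cB$ which agrees with $F$ to second order along $H\lambda$. By lemma \ref{flag}(1), it agrees with $\iota_sF$ to second order along $Hs\lambda$. The same holds for $G$. So proposition \ref{operations} gives
\begin{equation}\label{transfer}
R_\lambda(F,G)\in\cF,\qquad \iota_sR_\lambda(F,G)=R_{s\lambda}(\iota_sF,\iota_sG),
\end{equation}
for all $\lambda\in\ft^\circ$. The functions $\alpha^{-2}$, $\alpha>0$, are linearly independent, and so are the functions $\alpha^{-1}$. Thus (\ref{f1}) gives $L_\alpha F\in\cF$, and (\ref{f2}) with $n=0,1$ gives $\Gamma_\alpha(F,G)\pm\Gamma_{-\alpha}(F,G)\in\cF$.

For real $F$ and all $k\ge0$, (\ref{f2}) and (\ref{transfer}) give
\[
\sum_{\alpha>0}\alpha(\lambda)^{2k}\,\iota_s\big(|e_\alpha F|^2\big)=\sum_{\beta>0}\beta(s\lambda)^{2k}\,|e_\beta\iota_sF|^2 .
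\]
Take $\lambda$ such that the $\alpha(\lambda)^2$, $\alpha>0$, are distinct. If $\alpha$ is active, Vandermonde's determinant shows that $\alpha(\lambda)^2=\beta(s\lambda)^2$ for some active $\beta$. One such $\beta$ serves for a Zariski dense set of $\lambda$, so $s\alpha=\pm\beta$. Hence $s$ permutes the active roots. Only these occur in (\ref{f1})--(\ref{f3}). Comparing coefficients in (\ref{transfer}), we see that $\iota_s$ carries $L_\alpha$ to $L_{s\alpha}$ and $\Gamma_\alpha$ to $\Gamma_{s\alpha}$.

Finally let $\alpha,\beta\in\Pi$ be orthogonal. The only roots in their span are $\pm\alpha$ and $\pm\beta$. Expand (\ref{f3}) as a Laurent series in $\alpha(\lambda)$ and $\beta(\lambda)$, near a generic point of $\ker\alpha\cap\ker\beta$. The coefficient of $\alpha(\lambda)^{-1}\beta(\lambda)^{-1}$ is $2Q_{\alpha\beta}(F)$. The assertions about $Q_{\alpha\beta}$ thus follow from (\ref{transfer}).
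\end{proof}

\begin{lem}\label{components}
The active roots form a union of irreducible components of $\Phi$.
\end{lem}

\begin{proof}
The set of inactive roots is stable under $W$. So a component which contains an inactive root contains an inactive simple root $\beta$. Let $\alpha$ be a simple root adjacent to $\beta$ in the Dynkin diagram. Since $\Gamma_\alpha(F,G)\in\cF$ and $[e_\beta,e_{-\alpha}]=0$, we have
\[
0=e_\beta\Gamma_\alpha(F,G)=([e_\beta,e_\alpha]F)(e_{-\alpha}G),\qquad F,G\in\cF .
\]
If $\alpha$ were active, $[e_\beta,e_\alpha]$ would annihilate $\cF$, by analyticity. So would $[e_{-\beta},[e_\beta,e_\alpha]]$, which is a nonzero multiple of $e_\alpha$. Thus $\alpha$ is inactive. It follows that all the simple roots of the component are inactive, and then all its roots.
\end{proof}

The next lemma is where rank two comes in.

\begin{lem}\label{independent}
If $\alpha,\beta\in\Pi$ are adjacent, there are $F,G\in\cF$ such that the function $(e_\alpha F)(e_{-\beta}G)-(e_\alpha G)(e_{-\beta}F)$ is not identically zero.
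\end{lem}

\begin{proof}
Suppose the contrary. Let $\Phi'$ be the set of roots in the plane of $\alpha$ and $\beta$. It has $2m$ elements, with $m\in\{3,4,6\}$, and they are all active. For $\nu\in\Phi'$, consider the nonzero vector $(e_\nu F)_{F\in\cF}$, with entries in the field of fractions of the analytic functions on $H$. Call two roots equivalent if their vectors are proportional. This relation is preserved by the Weyl group of $\Phi'$, and by $\nu\mapsto-\nu$, thanks to complex conjugation. The group generated by these maps is transitive on the unordered pairs of roots at angle $\pi/m$. By assumption the pair $\{\alpha,-\beta\}$, which is one of them, consists of equivalent roots. So all the roots of $\Phi'$ are equivalent.

Choose a real $F\in\cF$ and $g_0\in H$ with $e_\nu F(g_0)\ne0$ for all $\nu\in\Phi'$. Let $H'\supset T$ be the connected subgroup with roots $\Phi'$, and let $M=g_0H'/T$. On $M$, near $g_0$, the differential of any element of $\cF$ is proportional to that of $F$. So every element of $\cF$ is there a function of $F$. In particular $L_\nu$ acts on the functions of $F$ as an ordinary differential operator of order two, whose leading coefficient $a_\nu$ is given by $a_\nu(F)=|e_\nu F|^2$.

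The sum of the $L_\nu$, $\nu\in\Phi'$, acts as a Casimir operator of $H'$. Hence it commutes with each $L_\nu$. Let $A=\sum a_\nu$. The coefficient of order three in the commutator is $2(Aa_\nu'-a_\nu A')$, so all the ratios $a_\nu/A$ are constant. By the same formula, $[L_\alpha,L_\beta]$ has no term of order three on the functions of $F$. As $\alpha-\beta$ is not a root, the coefficient of this term is $\zeta+\bar\zeta$, where
\[
\zeta=([e_\alpha,e_\beta]F)(e_{-\alpha}F)(e_{-\beta}F).
\]
Thus $\zeta$ is purely imaginary, and for some constant $\kappa>0$,
\begin{equation}\label{square}
(\operatorname{Im}\zeta)^2=\kappa\,|e_\alpha F|^6 .
\end{equation}
By analyticity this holds on the whole of $M$.

Let $H_\alpha\supset T$ be the connected subgroup with roots $\pm\alpha$. Then $g_0H_\alpha/T\subset M$ is a round two-sphere, on which $F$ and $\zeta$ are polynomials. Up to constant factors, $|e_\alpha F|^2$ and $L_\alpha F$ are the squared gradient and the Laplacian of $F$ on this sphere. Near $g_0$ both are functions of $F$. So the level curves of $F$ are parallel curves of constant geodesic curvature, that is, arcs of circles with a common axis. By analyticity $F=R(u)$, where $u\in[-1,1]$ is the height along this axis and $R$ is a nonconstant polynomial. Then $|e_\alpha F|^2$ is a positive multiple of $(1-u^2)R'(u)^2$. By (\ref{square}), $\operatorname{Im}\zeta$ is constant on each circle, so it is a polynomial in $u$ as well. The right-hand side of (\ref{square}) vanishes to odd order at $u=1$, and the left-hand side to even order. This is a contradiction.
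\end{proof}

Let $\fh_2$ be the sum of the simple ideals of $\fh$ whose roots are inactive. Let $\fh_1$ be the sum of the centre and of the other simple ideals. Then $H=H_1\times H_2$, the elements of $\cB$ are invariant under $H_2$, and those of $\cF$ are functions on $H_1$. We define $\fl=\fh_1\oplus\ft_2$ as in section \ref{sec:markov}, with $\ft_2$ spanned by $\ft\cap\fh_2$. Thus $\fl_\R=H_1\ft$, and $\Pi$ is a system of simple roots of $\fl$.

Fix a real $G\in\cF$ such that $e_\alpha G\neq0$ for all $\alpha\in\Pi$. We say that $g\in H_1$ is \emph{generic} if $e_\alpha G(g)\ne0$ for all $\alpha\in\Pi$, and if the linear forms $F\mapsto e_\alpha F(g)$ and $F\mapsto e_{-\beta}F(g)$ on $\cF$ are independent whenever $\alpha,\beta\in\Pi$ are adjacent. By lemma \ref{independent}, almost every $g$ is generic.

\begin{prop}\label{rigidity}
Let $s\in\Sigma$ with $s\Pi=\Pi$. Let $g,\tilde g\in H_1$, with $g$ generic, and suppose that $F(g)=(\iota_sF)(\tilde g)$ for all $F\in\cF$. Then there is a $^*$-automorphism $k$ of $\fl$ which fixes every element of $\res\cB$ and satisfies $kg\mu=\tilde gs\mu$ for all $\mu\in\ft$.
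\end{prop}

\begin{proof}
The isometry $s$ extends to a $^*$-automorphism $\sigma$ of $\fl$ with $\sigma e_\alpha=e_{s\alpha}$ for $\alpha\in\pm\Pi$. For $F\in\cF$, put
\[
F'(h)=(\iota_sF)(\sigma h\sigma^{-1}),\qquad h\in H_1.
\]
The map $F\mapsto F'$ is an algebra morphism. By lemma \ref{roots} it commutes with complex conjugation, with $L_\alpha$ and $\Gamma_\alpha$ for $\alpha\in\pm\Pi$, and with $Q_{\alpha\beta}$ for orthogonal $\alpha,\beta\in\Pi$. If $g'=\sigma^{-1}\tilde g\sigma$, then $F(g)=F'(g')$ for all $F$.

Applying this to $\Gamma_\alpha(G,G)$, we get $|e_\alpha G(g)|=|e_\alpha G'(g')|$. The simple roots are linearly independent. So after multiplying $g'$ on the right by an element of $T\cap H_1$, we may assume that $e_\alpha G(g)=e_\alpha G'(g')$ for all $\alpha\in\pm\Pi$. Using $\Gamma_\alpha(F,G)$, we then get $e_\alpha F(g)=e_\alpha F'(g')$ for all $F\in\cF$ and $\alpha\in\pm\Pi$.

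We now work in the ring of germs of analytic functions on $H_1\times H_1$ at $(g,g')$. Functions without a prime are read in the first variable, and functions with a prime in the second. Let $\mathcal I$ be the ideal generated by
\[
F-F',\qquad e_\alpha F-e_\alpha F',\qquad F\in\cF,\ \alpha\in\pm\Pi.
\]
Its elements vanish at $(g,g')$. We write $\equiv$ for equality modulo $\mathcal I$. We claim that
\begin{equation}\label{claim}
D_{\alpha\beta}F:=e_\alpha e_\beta F-e_\alpha e_\beta F'\equiv0,\qquad \alpha,\beta\in\pm\Pi .
\end{equation}

The germ $e_\alpha\Gamma_\beta(F,G)-e_\alpha\Gamma_\beta(F',G')$ is one of the generators of $\mathcal I$. Expanding it gives
\[
(D_{\alpha\beta}F)(e_{-\beta}G)+(e_\beta F)(D_{\alpha,-\beta}G)\equiv0 .
\]
The germs $e_{\pm\beta}G$ are invertible. Put $\theta_{\alpha\beta}=D_{\alpha\beta}G/e_\beta G$. Taking first $F=G$, and then an arbitrary $F$, we obtain
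\begin{equation}\label{theta}
\theta_{\alpha,-\beta}\equiv-\theta_{\alpha\beta},\qquad D_{\alpha\beta}F\equiv\theta_{\alpha\beta}\,e_\beta F .
\end{equation}
So we have to show that $\theta_{\pm\alpha,\pm\beta}\equiv0$ for $\alpha,\beta\in\Pi$. There are three cases.

If $\alpha=\beta$, then $D_{\alpha,-\alpha}G=D_{-\alpha,\alpha}G=L_\alpha G-(L_\alpha G)'\equiv0$, and (\ref{theta}) gives the other signs.

Suppose that $\alpha$ and $\beta$ are adjacent. Since $e_\alpha$ and $e_{-\beta}$ commute, (\ref{theta}) gives
\[
\theta_{\alpha,-\beta}\,e_{-\beta}F\equiv\theta_{-\beta,\alpha}\,e_\alpha F,\qquad F\in\cF.
\]
As $g$ is generic, two of these equations form a system with invertible determinant. So $\theta_{\alpha,-\beta}\equiv0$. The forms $e_{-\alpha}$ and $e_\beta$ are also independent at $g$, by conjugation, so $\theta_{-\alpha,\beta}\equiv0$. Again (\ref{theta}) gives the other signs.

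Suppose that $\alpha$ and $\beta$ are orthogonal. Then $e_{\pm\alpha}$ commutes with $e_{\pm\beta}$. Put
\[
r_{\varepsilon\eta}=\frac{D_{\varepsilon\alpha,\eta\beta}G}{(e_{\varepsilon\alpha}G)(e_{\eta\beta}G)}=\frac{\theta_{\varepsilon\alpha,\eta\beta}}{e_{\varepsilon\alpha}G}=\frac{\theta_{\eta\beta,\varepsilon\alpha}}{e_{\eta\beta}G},\qquad\varepsilon,\eta=\pm1 .
\]
By (\ref{theta}), $r_{\varepsilon\eta}\equiv\varepsilon\eta\,r_{11}$. Therefore
\[
0\equiv Q_{\alpha\beta}(G)-Q_{\alpha\beta}(G')\equiv4\,r_{11}\,|e_\alpha G|^2\,|e_\beta G|^2,
\]
and $r_{11}\equiv0$. This proves (\ref{claim}).

It follows that $\mathcal I$ is stable under the diagonal vector fields $(e_\alpha,e_\alpha)$, $\alpha\in\pm\Pi$. The $e_\alpha$ generate the complexified Lie algebra of $H_1$. So all the derivatives of $h\mapsto F(gh)-F'(g'h)$ vanish at the identity, and this analytic function is zero. For $F=f_\mu$ this reads
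\[
f(gh\mu)=f(\sigma g'h\mu),\qquad f\in\cB,\ h\in H_1,\ \mu\in\ft .
\]
Thus $k=\sigma g'g^{-1}$ fixes every element of $\res\cB$. Moreover $kg\mu=\sigma g'\mu=\tilde gs\mu$.
\end{proof}

\section{Classification}\label{sec:class}

The following lemma is the maximality theorem of Mendes and Radeschi \cite[Theorem A]{MR2}, with a null set allowed. We adapt their proof. Two points of $V$ are said to be in the same \emph{fibre} if all the elements of $\cB$ agree at them.

\begin{lem}\label{maximal}
Let $f$ be a real homogeneous polynomial on $V$ which is constant on the fibre of almost every point. Then $f\in\cB$.
\end{lem}

\begin{proof}
Choose a sphere $S$ centred at $0$ such that the hypothesis holds at almost every point of $S$. As $q\in\cB$, this sphere is a union of fibres. By the Stone--Weierstrass theorem, $\cB$ is dense in the continuous functions on the compact space of these fibres. The maximum of $f$ over a fibre is an upper semicontinuous function on this space, and it coincides with $f$ almost everywhere on $S$. So $f$ lies in the closure of $\cB$ in $L^2(S)$.

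Every homogeneous polynomial can be written uniquely as $\sum q^if_i$, with $f_i$ harmonic and homogeneous. The terms are eigenvectors of $qL$ with distinct eigenvalues, and $L^i(q^if_i)$ is a nonzero multiple of $f_i$. So $\cB$ contains the harmonic components of its elements. Projecting on each finite-dimensional space of spherical harmonics, we see that it also contains those of $f$.
\end{proof}

\begin{thm}\label{main}
A subset of $\cU(\mathfrak{sl}_d)$ is a Markov algebra if and only if it is equal to $\tau_a\,\cA(\fh_1,\fh_2,K)$, for an admissible triple $(\fh_1,\fh_2,K)$ and a Hermitian central element $a$ of $\fh_1\oplus\fh_2$.
\end{thm}

\begin{proof}
One direction is proposition \ref{examples}. The algebra $\C$ corresponds to $\fh_1=\fh_2=0$. Let $\cA\ne\C$ be a Markov algebra, and keep the notation of sections \ref{sec:symbols} and \ref{sec:flag}. Let $K$ be the closed group of unitary matrices which normalize $\fl$ and fix every element of $\res\cB$.

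Let $k$ be a $^*$-automorphism of $\fl$ which fixes every element of $\res\cB$. It preserves the $p_n$. So the $^*$-representations $\rho$ and $\rho\circ k$ of $\fl$ have the same weights, and are unitarily equivalent. Thus $k$ is induced by an element of $K$. This applies to the elements of $W_2$, since $H_2$ fixes the elements of $\cB$.

As $\delta$ is harmonic, (\ref{radial}) gives
\[
\res(Lp_n)=L\res p_n+2\delta^{-1}\la\nabla\delta,\nabla\res p_n\ra .
\]
The first two terms are invariant under $K$, and so is the third. Hence, for $k\in K$, the rational function $(\delta\circ k)/\delta$ is annihilated by the fields $\nabla\res p_n$. By property (a) it is constant on $\ft$. It depends only on the component in the centre of $\fl$, so it is constant. Therefore $K$ permutes the reflecting hyperplanes of $W_2$, and the triple $(\fh_1,\fh_2,K)$ is admissible.

We now prove that $\res\cB=\cS(\fl)^K$. Let $f\in\cS(\fh)^{\fh_2}$ be real and homogeneous, with $\res f$ invariant under $K$. Almost every point of $V$ is conjugate under $H_2$ to a point $g\lambda$, with $g\in H_1$ generic and $\lambda\in\ft^\circ$ dominant. Any point of the same fibre is conjugate under $H_2$ to a point $\tilde g\lambda'$, with $\tilde g\in H_1$ and $\lambda'\in\ft$ dominant. By property (b), $\lambda'=s\lambda$ for some $s\in\Sigma$. By lemma \ref{roots}, $s$ permutes the active roots. Since $\lambda$ and $\lambda'$ are regular and dominant, it permutes the positive ones, and $s\Pi=\Pi$. As the two points lie in the same fibre, $F(g)=(\iota_sF)(\tilde g)$ for all $F\in\cF$. By proposition \ref{rigidity}, $\tilde g\lambda'$ lies in the $K$-orbit of $g\lambda$. So $f$ is constant on this fibre, and lemma \ref{maximal} gives $f\in\cB$.

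Finally $\cD(\cB)=\gamma^{-1}\cD_\fl(\cS(\fl)^K)=\cA(\fh_1,\fh_2,K)$. By lemma \ref{graded}, $\cA$ is a shift of this algebra.
\end{proof}

In particular every Markov algebra is finitely generated. The next corollary is the exact converse of the observation of Chapon and Defosseux.

\begin{cor}\label{full}
Let $\cA$ be a Markov algebra which lies in $\cU(\fh)$ for no proper self-adjoint $\fh\subset\fg$. Then $\cA=\cU(\fg)^K$ for a closed subgroup $K$ of $\operatorname{U}(d)$. If a subset of $\cU(\fg)$ contains the quadratic Casimir element, the smallest Markov algebra containing it is $\cU(\fg)^K$, where $K$ is its pointwise stabilizer in $\operatorname{U}(d)$.
\end{cor}

\begin{proof}
Here $\fh_1\oplus\fh_2=\fg$ is simple, so $a=0$. If $\fh_2=0$, then $\cA=\cU(\fg)^K$. If $\fh_2=\fg$, then $K$ acts on the Cartan subalgebra through the Weyl group, and $\cA=\cZ(\fg)=\cU(\fg)^{\operatorname{U}(d)}$. The second assertion follows from the first.
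\end{proof}

When $\cA$ is commutative, $P$ defines transition kernels between the finite spectra of the algebras $j_n(\cA)$, and so a classical Markov chain. To list these chains we use the following result of Knop, which extends work of Kr\"amer \cite{Kramer}.

\begin{thm}[\cite{Knop}]\label{knop}
Let $\fs$ be a complex semisimple Lie algebra, and $\fk$ a reductive subalgebra which contains no nonzero ideal of $\fs$. Then $\cU(\fs)^\fk$ is commutative if and only if $(\fs,\fk)$ is a direct sum of pairs isomorphic to $(\mathfrak{sl}_n,\mathfrak{gl}_{n-1})$, $n\ge2$, or $(\mathfrak{so}_n,\mathfrak{so}_{n-1})$, $n\ge4$. In this case $\cU(\fs)^\fk=\cZ(\fs)\otimes\cZ(\fk)$.
\end{thm}

\begin{cor}\label{commutative}
Every commutative Markov algebra is the algebra of invariants of a finite group in a tensor product of Markov algebras of the following kinds, attached to commuting Lie subalgebras of $\fg$:
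\begin{enumerate}
\item $\C[x]$, with $x$ Hermitian;
\item $\cZ(\fs)$, with $\fs$ simple;
\item $\cZ(\mathfrak{sl}_n)\otimes\cZ(\mathfrak{gl}_{n-1})$;
\item $\cZ(\mathfrak{so}_n)\otimes\cZ(\mathfrak{so}_{n-1})$.
\end{enumerate}
\end{cor}

\begin{proof}
These products are stable under shifts, so we may assume that $\cA=\cA(\fh_1,\fh_2,K)$. Let $K^0$ be the identity component of $K$. The bidifferential operators $b_n(f,f')-b_n(f',f)$ of $\fl$ vanish on $\cS(\fl)^K$. As they depend only on finite jets, they also vanish on local analytic functions of elements of $\cS(\fl)^K$. An element of $\cS(\fl)^{K^0}$ is algebraic over $\cS(\fl)^K$, so it is such a function near a generic point. Hence $\cU(\fl)^{K^0}$ is commutative.

The group $K^0$ acts trivially on the centre of $\fl$, because it preserves its finitely many weights in $\C^d$. It acts on $\fs=[\fl,\fl]$ through a compact connected group of inner automorphisms, whose complexified Lie algebra we call $\fk$. If $\mathfrak z$ is the centre of $\fh_1$, then $\cA$ is the algebra of invariants of $K/K^0$ in $\cS(\mathfrak z)\otimes\cU(\fs)^\fk\otimes\cZ(\fh_2)$. Each simple ideal of $\fs$ contained in $\fk$ gives a factor of the second kind. Theorem \ref{knop} applies to the sum of the other ideals.
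\end{proof}

The first two kinds give the walks on weights and on highest weights of \cite{B91}, and the third is the chain of two consecutive minors of \cite{CD}.

The walk can also be defined on bounded observables \cite{B91}. They form the von Neumann algebra of $\operatorname{SU}(d)$, which is the bounded product of the algebras $\operatorname{End}(V_\pi)$ over the irreducible representations $\pi$. Its elements are distributions on $\operatorname{SU}(d)$, and $P$ is the multiplication by $\chi(g)=\tr g$.

\begin{cor}
Let $\cN$ be a von Neumann subalgebra of the von Neumann algebra of $\operatorname{SU}(d)$ which contains the centre. It is stable under $P$ if and only if it is the fixed point algebra of a closed subgroup of $\operatorname{U}(d)$ acting by conjugation.
\end{cor}

\begin{proof}
Fixed point algebras are stable because $\chi$ is central. Suppose that $P\cN\subset\cN$. The algebra $\cN$ is a product of $^*$-subalgebras $\cN_\pi\subset\operatorname{End}(V_\pi)$. Let $\cN'$ be the space of distributions whose Fourier coefficients lie in the $\cN_\pi$. It is the weak closure of $\bigoplus\cN_\pi$, so it is stable under $\chi$ and under the Casimir operator. The double commutator of the latter with the functions $\tr g^k$ and $\tr g$ is a nonzero multiple of $\tr g^{k+1}-\tr g^k\tr g$. Hence $\cN'$ is stable under multiplication by all the $\tr g^k$, and so by $\theta=2-\chi-\bar\chi$.

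Let $\mathbb E$ be the orthogonal projection of $L^2(\operatorname{SU}(d))$ onto $\cN'\cap L^2$. It commutes with the Casimir operator and with $\theta$, and it extends to distributions. Since $\theta$ vanishes only at the identity, $\cU(\fg)$ is the space of distributions annihilated by a power of $\theta$. So $\mathbb E\,\cU(\fg)=\cU(\fg)\cap\cN'$. This is a Markov algebra which contains the Casimir element, and its image in $\operatorname{End}(V_\pi)$ is $\cN_\pi$. By corollary \ref{full}, there is a group $K$ such that $\cN_\pi=\operatorname{End}(V_\pi)^K$ for all $\pi$.
\end{proof}

\section{Minors and random matrices}

Let $x_{ij}=e_{ij}-\frac1d\delta_{ij}I\in\fg$, where the $e_{ij}$ are the matrix units. For $S\subset\{1,\dots,d\}$, the quantum analogues of the power sums of the eigenvalues of the principal minor indexed by $S$ are the elements
\[
C_{S,k}=\sum_{i_1,\dots,i_k\in S}x_{i_1i_2}x_{i_2i_3}\cdots x_{i_ki_1}\in\cU(\fg),\qquad k\ge1 .
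\]

\begin{prop}
Consider a family of subsets $S$ which includes $\{1,\dots,d\}$, and let $S_1,\dots,S_m$ be the atoms of the Boolean algebra it generates. The smallest Markov algebra containing the corresponding $C_{S,k}$ is $\cU(\fg)^K$, where $K=\operatorname{U}(\C^{S_1})\times\dots\times\operatorname{U}(\C^{S_m})$.
\end{prop}

\begin{proof}
The element $C_{\{1,\dots,d\},2}$ is a multiple of the quadratic Casimir element. A unitary matrix fixes $C_{S,1}$ if and only if it preserves $\C^S$, and it then fixes all the $C_{S,k}$. We conclude by corollary \ref{full}.
\end{proof}

For the minors of sizes $d,d-1,\dots,d-p$, this is the algebra which Chapon and Defosseux \cite[section 4]{CD} proposed as a natural Markovian extension. It is thus the smallest one.

Let $(M(t),t\ge0)$ be the standard Brownian motion on the space $\fg_\R$ of traceless Hermitian matrices. By a theorem of Biane \cite{B95}, the variables $n^{-1/2}j_{\lfloor nt\rfloor}(x)$, $x\in\fg$, $t\ge0$, converge jointly in moments to $\la x,M(t)\ra$. So if $u$ has degree $k$ and symbol $f$, then $n^{-k/2}j_{\lfloor nt\rfloor}(u)$ converges to $f(M(t))$. The scaling limit of the walk restricted to $\cA$ is therefore the process $(f(M(t)))_{f\in\gr\cA}$. We identify two such processes when the functions defining them have the same level sets.

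\begin{thm}
A function of Hermitian Brownian motion is the scaling limit of a Markov algebra if and only if it is obtained as follows from an admissible triple $(\fh_1,\fh_2,K)$. Project $M(t)$ orthogonally on $\fh_1\oplus\fh_2$, replace the component in $\fh_2$ by a conjugate in $\ft_2$, and take the $K$-orbit of the result. In particular, the limits which determine $\tr(M(t)^2)$ are exactly the processes of orbits of $M(t)$ under the closed subgroups of $\operatorname{U}(d)$.
\end{thm}

\begin{proof}
Shifts do not change symbols. By theorem \ref{main}, the possible algebras $\gr\cA$ are thus the algebras $\res^{-1}\cS(\fl)^K$, and invariant polynomials separate the orbits of a compact group. If $\tr(M^2)$ is determined, then $\fh_1\oplus\fh_2=\fg$, and corollary \ref{full} applies.
\end{proof}

The analogy between the two settings found in \cite{CD} therefore holds in one direction only. Every Markov algebra has a Markovian limit, since $\gr\cA$ is stable under the Laplacian. On the other hand, for $d\ge3$ the squared Bessel process $\tr(M(t)^2)$ is not such a limit, and neither are the Markov functions attached to the inhomogeneous foliations of \cite{Rad}.

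\end{document}
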